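\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Ai}{\mathrm{Ai}}

\title{\textbf{A free boundary coupled to a line of diffusion: uniqueness, smooth contact and position of the leading edge}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study travelling waves for a one-phase free boundary problem in a strip, one side of which carries a diffusion with coefficient $D$. Caffarelli and Roquejoffre constructed such a wave when $D$ is at least the diffusivity of the strip, and showed that its free boundary reaches the line like a parabola. We remove the restriction on $D$, and prove that the wave is unique, that its free boundary is $C^\infty$ up to the line, and that it has exactly one leading edge.

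\noindent We then let $D\to+\infty$. The velocity grows like $D^{1/3}$, in contrast with the law $\sqrt D$ known for the related reaction-diffusion models, and the leading edge lies at a distance of order $D^{-2/9}$ from the line. Both constants are computed.
\end{abstract}

\section{Introduction}

\subsection{Model and question}
Fix $d,D,\mu,L>0$. The strip $\Sigma=\R\times(-L,0)$ is called the field, and the line $\{y=0\}$ the road. For a continuous $u\ge0$ on $\overline\Sigma$, set $\Omega=\{u>0\}$, and let $\Gamma$ be the part of $\overline\Omega\setminus\Omega$ that lies off the road. The single species model of \cite{CR1} is
\begin{equation}\label{P}
\left\{\begin{array}{rl}
-d\Delta u+cu_x=0&\text{in }\Omega,\\
|\nabla u|=1&\text{on }\Gamma,\\
-Du_{xx}+cu_x+u_y/\mu=0&\text{for }y=0,\\
u_y=0&\text{for }y=-L,\\
u(-\infty,y)=1,&u(+\infty,y)=0.
\end{array}\right.
\end{equation}
By a \emph{wave} we mean a pair $(c,u)$, with $c\in\R$, such that:
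\begin{enumerate}
\item[(i)] near each point of $\Omega$, the function $u$ is smooth and satisfies the equation and the boundary conditions;
\item[(ii)] after even reflection across $\{y=-L\}$, $\Gamma$ is a smooth, possibly disconnected curve with $\Omega$ on one side, $u$ is smooth up to $\Gamma$, and $|\nabla u|=1$ there;
\item[(iii)] $u\to1$ uniformly as $x\to-\infty$, and $u=0$ for large $x$;
\item[(iv)] $u(\cdot,0)$ is differentiable on $\R$.
\end{enumerate}
Condition (iv) forbids a Dirac mass in the equation on the road. We assume no monotonicity, and nothing on the way $\Gamma$ approaches the road. The wave travels to the left, so a \emph{leading edge} is a leftmost point of $\overline\Gamma$. We want to know when there is a wave, whether it is unique, and where its leading edge is.

\subsection{Motivation}
Road-field systems were introduced by Berestycki, Roquejoffre and Rossi \cite{BRR} to describe invasions along transport lines. With a Fisher-KPP reaction, they found a speed of order $\sqrt D$ for large $D$. Dietrich \cite{Di1,Di2} constructed travelling waves in a strip for ignition reactions, and obtained the same law. The simulations of Coulon \cite{Co} showed that the most advanced point of the front is in the field, although the road drives the propagation.

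Problem \eqref{P} was proposed by Caffarelli and Roquejoffre \cite{CR1} to explain this. Assuming $D\ge d$, they construct a wave (Theorem 1.3 there; we follow the numbering of the arXiv version) and find the quadratic term of $\Gamma$ at the road, with an error $o(x^2)$ (Theorem 1.4). They ask whether $D\ge d$ is needed (Remark 2). They also treat a two species model, for which they expect uniqueness, the obstacle being a contact between two waves at the end point of $\Gamma$ (Remark 1).

In \cite{CR2}, the same authors describe $\Gamma$ at infinity when the field is a half plane, still with $D\ge d$. There, and in strips with a Dirichlet condition at the bottom, they prove that $c\to+\infty$ and $c=O(\sqrt D)$ as $D\to+\infty$. They also raise the question of the turning points of $\Gamma$. A stationary problem in higher dimensions is studied with Tomasetti in \cite{CRT}. A study of large $D$ is announced in \cite{CR2,CRT}; we are not aware that it has appeared.

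\subsection{Results}
Our first result covers all values of the parameters.

\begin{thm}\label{t1}
For all $d,D,\mu,L>0$, Problem \eqref{P} has a wave $(c,u)$, unique up to translations in $x$. We have $c>0$, $u$ is Lipschitz, $u(\cdot,0)\in C^{1,1}(\R)$, and $u_x<0$ in $\Omega$. Moreover $\Omega=\{x<\varphi(y)\}$, with $\varphi$ continuous on $[-L,0]$ and analytic on $[-L,0)$.
\end{thm}

We normalise the wave by $\varphi(0)=0$. Although $\Omega$ has a cusp at the origin, no derivative is lost there.

\begin{thm}\label{t2}
All the derivatives of $u$ extend continuously from $\Omega$ to $\overline\Omega$. Near the origin, $\Gamma$ is a graph $\{y=\psi(x),\ x<0\}$, where $\psi$ is $C^\infty$ up to $x=0$. Its Taylor series is determined recursively by $c,d,D,\mu$, and begins with
\begin{equation}\label{psi}
\psi(x)=-\frac{x^2}{2\mu D}-\frac{c\,x^3}{6\mu D^2}-\frac{(7+\mu^2c^2)\,x^4}{24\mu^3D^3}+O(|x|^5).
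\end{equation}
\end{thm}
\noindent The first term is that of \cite{CR1}, whose formula corresponds to $\mu=1$. Next, we describe the whole curve.

\begin{thm}\label{t3}
There is $y_*\in[-L,0)$ such that $\varphi$ is strictly decreasing on $[-L,y_*]$ and strictly increasing on $[y_*,0]$. So $(x_*,y_*)$, with $x_*=\varphi(y_*)$, is the only leading edge. If $c\le d$, then $y_*=-L$. If $D\le d$, then $c<d$.
\end{thm}

Let $-\alpha=-2.338\ldots$ and $-\alpha'=-1.018\ldots$ be the largest zeros of the Airy function $\Ai$ and of its derivative.

\begin{thm}\label{t4}
Fix $d,\mu,L$, and set $\ell=L+\mu d$ and $k_0=(2\mu D/\ell^2)^{1/3}$. As $D\to+\infty$,
\[
\frac cd=k_0-\frac{2\alpha}3\Big(\frac L\ell\Big)^{2/3}k_0^{1/3}+o(k_0^{1/3}),
\]
and the leading edge satisfies
\[
x_*=-\frac{\ell c}d+O(1),\qquad y_*\sim-(\alpha-\alpha')\Big(\frac\ell L\Big)^{1/3}k_0^{-2/3}.
\]
\end{thm}

\subsection{Discussion, organisation of the paper}
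The exponent $1/3$ has a simple explanation. Conservation of mass gives $\Gamma$ the length $\ell c/d$. For large $D$, almost all this length lies along the parabola in \eqref{psi}, so $u(x_*,0)\approx(\ell c/d)^2/(2\mu D)$. On the other hand, a plane front of velocity $c$ has the value $d/c$ ahead of it. Equating the two gives $c\approx dk_0$.

We do not decide whether $\psi$ is analytic at $0$, nor for exactly which $D$ one has $y_*>-L$. The half plane is not treated, and for the two species model we only prove uniqueness (Proposition \ref{two}).

In Section 2 we construct the wave by the semilinear approximation of \cite{BCN,CR1}. The new point is a gradient bound that holds for every $D$. In Section 3 we compare the wave with a formal power series and prove Theorem \ref{t2}. Section 4 proves uniqueness by the sliding method \cite{BN}, with a substitute for the Hopf lemma at the cusp. In Section 5 we obtain Theorem \ref{t3} by intersecting the wave with plane fronts. In Section 6, an energy argument reduces Theorem \ref{t4} to an eigenvalue problem for the Airy operator.

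\section{The travelling wave for all diffusivities}
We set $k=c/d$, $A=\mu D$, $m=\mu d$, so that $\ell=L+m$, and
\[
\cL=-\Delta+k\partial_x,\qquad\cB=-A\partial_{xx}+mk\partial_x+\partial_y .
\]
The equations become $\cL u=0$ in the field and $\cB u=0$ on the road, and $D\ge d$ reads $A\ge m$. Functions on $\overline\Sigma$ are extended evenly to $\Sigma'=\R\times(-2L,0)$, so points of the bottom count as interior points. We write
\[
h(x)=u(x,0),\qquad M(x)=\int_{-L}^0u(x,y)\,dy,\qquad N=\|h''\|_\infty,\qquad e_1=(1,0).
\]

\begin{lm}\label{mp}
Let $z$ be $C^2$ near $P\in\overline\Sigma$, with $\cL z\le0$, and $\cB z\le0$ on the road. If $z$ has a local maximum at $P$, it is constant near $P$.
\end{lm}
\begin{proof}
Off the road, this is the strong maximum principle. On the road we have $z_x(P)=0$ and $z_{xx}(P)\le0$, so $z_y(P)\le0$ and the Hopf lemma applies.
\end{proof}

\subsection{Basic bounds}
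Let $f\in C^\infty([0,\infty))$ be positive on $(0,1)$ and zero elsewhere, with $f'(0)>0$ and $\int f=1/2$. For $\e\le1/2$, set $f_\e(s)=\e^{-1}f(s/\e)$ and $F_\e(s)=\int_0^sf_\e$. By \cite[Theorem 1]{Di1}, applied to $1-u$, there are $k=k_\e>0$ and a smooth $u=u_\e$, with bounded derivatives, such that
\begin{equation}\label{Pe}
\cL u+f_\e(u)=0\ \text{ in }\Sigma',\qquad\cB u=0\ \text{ on the road},\qquad0<u<1,\qquad u_x<0,
\end{equation}
and $u$ tends uniformly to $1$ at $-\infty$ and to $0$ at $+\infty$. In this subsection we omit the index $\e$, and $C$ does not depend on $\e$. Integrating \eqref{Pe} gives
\begin{equation}\label{mass}
-Ah'(x)-M'(x)=k\big(\ell-mh(x)-M(x)\big)-\int_{-\infty}^x\int_{-L}^0f_\e(u).
\end{equation}
Since $M'\le0$, we deduce
\begin{equation}\label{mass2}
\int_\Sigma f_\e(u)=k\ell,\qquad A|h'|\le k\ell .
\end{equation}
Let $\Psi(s)=\int_0^s(1+2F_\e)^{-1/2}$. Then $1/\sqrt2\le\Psi'\le1$ and $\Psi''=-f_\e\Psi'^3$, so $Z=\Psi(u)$ solves $\cL Z=f_\e(u)\Psi'(u)(|\nabla Z|^2-1)$. In particular,
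\begin{equation}\label{Z}
\cL Z\ge0\quad\text{wherever }|\nabla Z|\ge1 .
\end{equation}
The next bound is \cite[Proposition 4.1]{CR1}; we include a proof.

\begin{prop}
We have $k\le C$.
\end{prop}
\begin{proof}
Translate $u$ so that $\min_yu(0,y)=u(0,y_\e)=\e$, and let $\gamma=k\min(1,m/A)$. The equation is linear for $x\le0$, and Lemma \ref{mp} yields
\begin{equation}\label{left}
u\ge1-(1-\e)e^{\gamma x}\qquad(x\le0).
\end{equation}
Hence $u_x(0,y_\e)\le-\gamma/2$. Suppose that the minimum of $Z+x$ over $\{x\ge0\}$ is attained at a point with $x>0$. There $Z_x=-1$, so $\Delta Z<0$ by \eqref{Z}, and the point is on the road. As $\Psi$ is concave, we get $u_{xx}\ge0$ and $u_y\le0$, hence $\cB u<0$, which is false. So the minimum is attained at $(0,y_\e)$, and $u_x(0,y_\e)\ge-\sqrt2$.
\end{proof}

\begin{prop}\label{grad}
We have $N+\|\nabla u\|_\infty\le C$.
\end{prop}
\begin{proof}
Because $h\ge0$ on $\R$, Taylor's formula gives $h'^2\le2Nh$. Therefore
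\[
|\Psi(h)''|\le N+2Nhf_\e(h)\le CN .
\]
Set $b=C_1(1+N)$, $\sigma=\min(L,b^{-1/2})$ and $a=1+2b\sigma+1/\sigma$. In the layer $\{-\sigma\le y\le0\}$, consider
\[
w^+=h(x)-ay-by^2,\qquad w^-=\Psi(h(x))+ay+by^2 .
\]
Since $k|h'|\le C$, we may fix $C_1$ so that $\cL w^-<0<\cL w^+$. We also have $w^-_y\ge1$ in the layer, while $w^+\ge1$ and $w^-\le0$ for $y=-\sigma$. Thus $u-w^+$ and $w^--Z$ are nonpositive on both sides of the layer, and so are their upper limits as $|x|\to\infty$. The first function has no interior maximum because $\cL u\le0$. The second has none because of \eqref{Z}.

So $u\le w^+$ and $Z\ge w^-$, with equality on the road. This gives
\[
|u_y(x,0)|\le\sqrt2\,a\le C\sqrt{1+N}.
\]
From $Ah''=mkh'+u_y$ we obtain $N\le C\sqrt{1+N}$. Hence $N\le C$, and $|\nabla u|\le C$ on the road.

In the field we use Modica's function \cite{Mo}, $\Pi=|\nabla u|^2-2F_\e(u)$. We have $\cL\Pi=2f_\e(u)^2-2|D^2u|^2$ and $D^2u\,\nabla u=f_\e(u)\nabla u+\nabla\Pi/2$. As $\nabla u\ne0$, it follows that
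\[
\cL\Pi+2f_\e(u)\frac{\nabla u\cdot\nabla\Pi}{|\nabla u|^2}\le0 .
\]
The limits of $\Pi$ as $x\to\pm\infty$ are nonpositive, so $\Pi\le C$ by the maximum principle.
\end{proof}

\subsection{Convergence of the approximating sequence}
Along a subsequence, $k_\e\to k\ge0$ and any given translates of $u_\e$ converge locally uniformly. The limit $u$ is Lipschitz, with $u_x\le0$ and $h\in C^{1,1}$. Near a point of $\Omega$ the equations are linear for small $\e$. There, the Schauder estimates and the equation on the road alternately raise the regularity of $u_\e$ and of its trace, so (i) holds. As in \cite{CR1} (see also \cite{AAC}), monotonicity implies minimality.

\begin{lm}\label{min}
In every disc or rectangle $G\Subset\Sigma'$, the limit $u$ minimises
\[
J(w,G)=\int_Ge^{-kx}\big(|\nabla w|^2+\un_{\{w>0\}}\big)
\]
among the functions $w\in u+H^1_0(G)$.
\end{lm}
\begin{proof}
Let $J_\e$ be obtained by replacing $k$ by $k_\e$ and $\un_{\{w>0\}}$ by $2F_\e(w^+)$. A minimiser $w$ of $J_\e$ with the boundary values of $u_\e$ solves the equation in \eqref{Pe}, and $0<w<1$ on $\overline G$. The function $u_\e(\cdot+se_1)$ is below $w$ in $\overline G$ for large $s$, and strictly below on $\partial G$ for all $s>0$. By the strong maximum principle, it stays below as $s\downarrow0$. Arguing likewise for $s<0$, we get $w=u_\e$.

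Now take $w\in u+H^1_0(G)$, extended by $u$. Take a slightly larger $G'$ and a cut-off $\zeta\in C_c^\infty(G')$ equal to $1$ on $G$. Compare $u_\e$ with $\zeta w+(1-\zeta)u_\e$ in $G'$. Lower semicontinuity, Fatou's lemma and Proposition \ref{grad} give
\[
J(u,G)\le\liminf J_\e(u_\e,G')\le J(w,G)+C|G'\setminus G|,
\]
with $C$ independent of $\zeta$. Let $G'$ shrink to $G$.
\end{proof}

We use two classical properties of such minimisers.
\begin{enumerate}
\item[(N)] If $P\in\overline\Omega$ and $B_r(P)\subset\Sigma'$, then $\sup_{B_r(P)}u\ge\kappa r$, where $\kappa>0$ only depends on an upper bound for $kL$.
\item[(R)] Condition (ii) holds, and $\Gamma$ is analytic.
\end{enumerate}
Property (N) is the nondegeneracy lemma of \cite{AC}, in which the weight only affects the constant. For (R), the weight varies by a factor $1+O(r)$ on discs of radius $r$, so $u$ is an almost minimiser in the sense of \cite{DS}. In dimension two its free boundary is therefore $C^{1,\beta}$, and the hodograph method \cite{KN} gives analyticity.

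\begin{prop}\label{lim}
We have $k>0$, and the translations may be chosen so that:
\begin{enumerate}
\item $u\to1$ uniformly as $x\to-\infty$, and $\{h>0\}=(-\infty,0)$;
\item $u_x<0$ in $\Omega$;
\item off the road, $\Omega=\{x<\varphi(y)\}$ and $\Gamma=\{x=\varphi(y)\}$, with $\varphi$ analytic on $[-L,0)$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose $k=0$, and normalise by $u_\e(0,-L)=\tau$, with $\tau>0$ small. By \eqref{mass2}, the limit is bounded and harmonic in $\Sigma'$, and constant on $\partial\Sigma'$. So $u\equiv\tau$, against (N).

We return to the normalisation of \eqref{left}. It gives the limit at $-\infty$, and a zero of $u$ on $\{x=0\}$. By \eqref{mass2}, $-\cL u$ is a finite measure in $\Sigma'$, and by (R) it is the length measure of $\Gamma$. Hence $u(+\infty,y)$ is affine on $(-2L,0)$. It is even about $-L$ and has a zero, so it vanishes. By (N), each set $\Omega\cap\{-L\le y\le-\sigma\}$, $\sigma>0$, is bounded on the right. If $h$ were positive everywhere, $\Gamma$ would meet all the verticals far to the right, and would have infinite length. So $\{h>0\}=(-\infty,0)$ after a translation.

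The set $\Omega$ is connected by monotonicity, and Lemma \ref{mp} gives $u_x<0$ in it. As noticed in \cite{CR2}, $\Gamma$ has no horizontal tangent. At such a point $u_x=0$, and differentiating $|\nabla u|^2=1$ along $\Gamma$ gives $u_{xy}=0$, against the Hopf lemma. The last statement follows.
\end{proof}

\section{The free boundary near $(0,0)$}
Let $w$ be $C^2$ near a point $P$ off the road. The following rules are immediate from (i) and (ii).
\begin{enumerate}
\item[(a)] Assume that the restriction of $u-w$ to $\overline\Omega$ has a local maximum at $P$. Then either $P\in\Omega$ and $\cL w(P)\le0$, or $P\in\Gamma$ and $|\nabla w(P)|\ge1$.
\item[(b)] Assume that $u-w$ has a local minimum at $P$, and $\nabla w(P)\ne0$. Then either $P\in\Omega$ and $\cL w(P)\ge0$, or $P\in\Gamma$ and $|\nabla w(P)|\le1$.
\end{enumerate}

\subsection{Confinement in a cusp}
\begin{lm}\label{cusp}
There is $\rho>0$ such that $\overline\Omega\cap[-\rho,0]^2\subset\{y\ge-2Nx^2\}$.
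\end{lm}
\begin{proof}
Fix a small $\tau>0$. We claim that $u$ has a zero $(-r,-s)$ with $r\le\tau$ and $0<s\le\tau r$. Otherwise, for small $r$, the functions $u(r\,\cdot)/r$ are positive in the lower half disc of centre $(-1,0)$ and radius $\tau/2$. They are uniformly Lipschitz, and their traces tend to $0$ in $C^{1,1}$ as $r\to0$. So every subsequence has a further one that converges in $C^1$, locally up to the road, to a nonnegative harmonic function with zero trace. This limit is nontrivial by (N). The Hopf lemma then shows that $u_y(x,0)<0$ for all small $x<0$. Thus $Ah''=mkh'+u_y<0$ there, which is incompatible with $h>0$ and $h(0)=h'(0)=0$.

Let $Q=[-r,r]\times[-s,0]$. By Proposition \ref{lim}, $u$ vanishes on the lower side of $Q$, and $\overline\Omega$ can only meet this side at its left end. In particular $u\le Cs$ in $Q$. For $x_0\in[-r/2,0]$, set
\[
w=Nx_0^2+\frac y2+\frac{(x-x_0)^2-2y^2}{10r}.
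\]
If $\tau$ is small, then $\cL w>0$ and $|\nabla w|<1$ in $Q$. On the road, $w\ge Nx^2/2\ge h$. On the vertical sides, $w\ge r/40-s\ge u$. By rule (a), $u\le w$ in $Q\cap\overline\Omega$. At a point $(x_0,y)$ of this set we get $Nx_0^2+y/2\ge0$.
\end{proof}

It follows that $\varphi(y)<0$ for small $y<0$. As $h>0$ on $(-\infty,0)$, we have $\varphi(y)\to0$ as $y\to0$. So $\varphi$ is bounded, and $u$ is a wave. \emph{This proves Theorem \ref{t1}, except for uniqueness.}

\subsection{Expansion to all orders}
A function is called \emph{flat} if its Taylor series at the origin is zero.

\begin{lm}\label{formal}
There is a smooth function $V$ near the origin, with $V(0)=0$, $\nabla V(0)=(0,1)$ and zero set $\{y=\tilde\psi(x)\}$, such that $\cL V$, $\cB V(x,0)$ and $|\nabla V(x,\tilde\psi(x))|^2-1$ are flat. The function $\tilde\psi$ has the expansion \eqref{psi}.
\end{lm}
\begin{proof}
Give $x$ the weight $1$ and $y$ the weight $2$. We look for a formal series $\sum_{j\ge2}V_j$, where $V_j$ is a polynomial, homogeneous of weight $j$, and $V_2=y+x^2/(2A)$. Let $j\ge3$, and assume the previous terms known. The equation in the field reads
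\[
\partial_{yy}V_j=-\partial_{xx}V_{j-2}+k\partial_xV_{j-3}\qquad(V_0=V_1=0).
\]
It determines $V_j$ except for its terms $a_jx^j+b_jx^{j-2}y$. The coefficient of $x^i$ in $\tilde\psi$ only involves $V_2,\dots,V_i$. So the coefficient of $x^{j-2}$ in $|\nabla V(x,\tilde\psi(x))|^2$ is $2b_j$ plus a known quantity, and this determines $b_j$. Finally, the equation on the road gives
\[
Aj(j-1)a_j=mk(j-1)a_{j-1}+b_j .
\]
Borel's lemma provides a function $V$ with this series. One finds
\[
V_3=\frac{mk}{6A^2}x^3,\qquad V_4=\frac{m^2k^2-2}{24A^3}x^4-\frac{x^2y}{A^2}-\frac{y^2}{2A},
\]
and solving $V=0$ gives \eqref{psi}.
\end{proof}

\begin{prop}\label{all}
Let $R(x)=h(x)-V(x,0)$. For every even $n\ge0$ there are $C,\rho>0$ such that, for $-\rho\le x<0$ and $-\rho\le y\le0$,
\begin{equation}\label{Hn}
|R''|\le C|x|^n,\qquad u\ge V-C|x|^{n+2},\qquad\text{and, on }\overline\Omega,\quad u\le V+C|x|^{n+2}.
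\end{equation}
\end{prop}
\begin{proof}
For $n=0$, this follows from Lemma \ref{cusp} and the bounds on $h''$ and $\nabla u$. Assume \eqref{Hn}. Since $R(0)=R'(0)=0$, we have $R'=O(|x|^{n+1})$ and $R=O(|x|^{n+2})$. For small $r>0$, let $x_0=-r$ and $Q=\{|x-x_0|\le r/2,\ -5Nr^2\le y\le0\}$. Set
\[
w^\pm=V+R(x_0)+R'(x_0)(x-x_0)\pm C_1r^n\big((x-x_0)^2-2y^2\big)\mp C_2r^{n+2}y .
\]
We choose $C_1$ large, then $C_2$ large, then $r$ small.

On the road, $w^-\le h\le w^+$ by Taylor's formula. On the vertical sides of $Q$, \eqref{Hn} gives $w^-\le u$, and $u\le w^+$ at the points of $\overline\Omega$. The lower side does not meet $\overline\Omega$, by Lemma \ref{cusp}. As $w^-_y\ge1/2$ in $Q$, we also have $w^-\le h-5Nr^2/2<0$ on that side. Inside $Q$,
\[
\pm\cL w^\pm=2C_1r^n+O(r^{n+1})>0 .
\]
On $\Gamma\cap Q$, \eqref{Hn} gives $V=O(r^{n+2})$, hence $|\nabla V|^2=1+O(r^{n+2})$. Since $V_x=O(r)$ and $V_y=1+O(r)$, we obtain there
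\[
|\nabla w^\pm|^2=1\mp\big(2+o(1)\big)C_2r^{n+2}+O(r^{n+2}),
\]
where the last term does not depend on $C_2$. So $|\nabla w^+|<1<|\nabla w^-|$ on $\Gamma\cap Q$. Rules (a) and (b) now give
\begin{equation}\label{sand}
w^-\le u\ \text{ in }Q,\qquad u\le w^+\ \text{ in }Q\cap\overline\Omega .
\end{equation}

The three functions agree at $(x_0,0)\in\Omega$, so $|u_y-V_y|\le C_2r^{n+2}$ at this point. As $r$ is arbitrary, $AR''-mkR'=O(|x|^{n+2})$. Hence $R''=O(|x|^{n+2})$ and $R=O(|x|^{n+4})$. It follows that $w^\pm=V+O(r^{n+4})$ on $Q\cap\{x=x_0\}$, and \eqref{sand} gives \eqref{Hn} at rank $n+2$ on this segment. Below the segment there is no point of $\overline\Omega$, and the lower bound persists because $V_y>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We use De Silva's theorem \cite{DeS}: if $\Delta w=g$ in $B_1\cap\{w>0\}$, $|\nabla w|=1$ on the free boundary, $(y-\sigma)^+\le w\le(y+\sigma)^+$ and $|g|\le\sigma$, with $\sigma$ universally small, then the free boundary in $B_{1/2}$ is a $C^{1,\beta}$ graph with universally bounded norm.

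For small $x_0<0$, let $P_0=(x_0,\tilde\psi(x_0))$ and $s=x_0^2/(4A)$. By Proposition \ref{all}, the theorem applies to $w=u(P_0+s\,\cdot)/s$, for which the road is at height $2+o(1)$. So $\Gamma$ is a graph $y=\psi(x)$. The hodograph transform \cite{KN} and the Schauder estimates bound all the derivatives of $w$ and of its free boundary in $B_{1/4}$, uniformly in $x_0$. On the road we have $Aw_{xx}=s(mkw_x+w_y)$, so the bootstrap of Section 2.2 extends these bounds to $\{|x|\le1/8\}$, from the free boundary up to the road.

On this uniformly Lipschitz set, the rescaled difference $u-V$ is thus bounded in every $C^j$. By Proposition \ref{all}, it is $O(|x_0|^n)$ in $L^\infty$ for every $n$. By interpolation, it is $O(|x_0|^n)$ in every $C^j$. Undoing the scaling only costs a power of $|x_0|$. Hence all the derivatives of $u-V$ tend to $0$ at the origin. The same argument applies to $\psi-\tilde\psi$.
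\end{proof}

\section{Uniqueness}
\subsection{The single species model}
Let $(k,u)$ be the wave constructed above, and $(\bar k,\bar u)$ any wave, with operators $\bar\cL,\bar\cB$. Set $(u_1,u_2)=(u,\bar u)$ if $\bar k\ge k$, and $(u_1,u_2)=(\bar u,u)$ otherwise. Let $\Omega_i=\{u_i>0\}$. Because $u_x\le0$, the difference $z=u_1-u_2$ satisfies $\bar\cL z\le0$ and $\bar\cB z\le0$ in $\Omega_1\cap\Omega_2$. By Lemma \ref{mp}, $\Omega_i$ has no bounded component, so it is connected.

\medskip\noindent\textbf{Step 1. Sliding.}
If $\Omega_1\subset\Omega_2$, then $z\le0$: by Lemma \ref{mp}, the set where $z$ attains a positive maximum would be open and compact. A large translation of $\bar u$ achieves $\overline{\Omega_1}\subset\Omega_2$. Translate $\bar u$ back until this inclusion first fails. Then $z\le0$, and there is a point $P\in\overline{\Omega_1}$ with $u_2(P)=0$.

If $z$ vanishes somewhere in $\Omega_1$, it vanishes in all of $\Omega_1$. Then $\Omega_1$ is open and closed in $\Omega_2$, so $\bar u=u$ and $\bar k=k$. By the Hopf lemma, this happens if $P$ can be chosen off the road, because both gradients at $P$ then equal the common inner normal. A point $P$ on the road belongs to $\overline\Omega\setminus\Omega$, so it is the origin. It remains to exclude the situation
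\begin{equation}\label{bad}
0\in\overline{\Omega_1},\qquad u_2(0)=0,\qquad u_1<u_2\ \text{ on }\overline{\Omega_1}\setminus\{0\}.
\end{equation}
For small $\rho$, set $K=\overline\Omega\cap[-\rho,0]^2$ and $I=K\cap\{x=-\rho\}$. The set $K\setminus I$ is relatively open in $\overline\Omega$.

\medskip\noindent\textbf{Step 2. The case $u_1=u$.}
Fix $\e>0$ such that $(1+\e)u<\bar u$ on $I$. For small $t>0$, the function $(1+\e)u-\bar u(\cdot+te_1)$ is negative on $I$ and positive at $(-t,0)$. Let $P$ be a leftmost point of $K$ where it attains its maximum. Then $P\in\Omega\setminus I$, and Lemma \ref{mp} forces $\bar u(P+te_1)=0$.

If $P$ is on the road, the trace of $\bar u$ has zero derivative at $P+te_1$ by (iv). So $u_x(P)=0$, which is false. If $P$ is off the road, note that $u(P+te_1)=0$, so $P$ is within distance $t$ of $\Gamma$. By Theorem \ref{t2}, $(1+\e)|\nabla u(P)|>1$ for small $t$. This contradicts rule (b) for $\bar u$.

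\medskip\noindent\textbf{Step 3. The case $u_1=\bar u$.}
Any two points of $K$ are joined in $K$ by a vertical and a horizontal segment. By Theorem \ref{t2} and Whitney's extension theorem \cite{Wh}, $u|_K$ has a $C^3$ extension $\tilde u$ to the plane. Set
\[
\chi=-y-x^2/A,\qquad w=\tilde u+\e\chi,\qquad\bar K=K\cap\overline{\Omega_1}.
\]
At the origin, $\bar\cL\chi=2/A$, $\bar\cB\chi=1$ and $\nabla u\cdot\nabla\chi=-1$. Moreover $|\nabla u|^2\le1+Cu$ in $K$, so $|\nabla u|^2\le1+C\rho\e$ on $K\cap\{w\le0\}$. We may therefore fix $\rho$, then $\e$, so small that
\[
\begin{array}{ll}
\bar\cL w>0\ \text{ on }K,&\bar\cB w>0\ \text{ on }K\cap\{y=0\},\\[1mm]
|\nabla w|<1\ \text{ on }K\cap\{w\le0\},\qquad&w>\bar u\ \text{ on }\bar K\cap I,
\end{array}
\]
and also $w(x,0)\ge0$ for $|x|\le\rho$, and $w(0,y)\le0$ for $-\rho\le y\le0$. By compactness, the four strict inequalities persist for $w_t=w(\cdot+te_1)$ if $t$ is small.

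By \eqref{bad}, there is a point $(-t,y)\in\Omega_1$ arbitrarily close to the origin, and $\bar u-w_t>0$ at this point. So $\bar u-w_t$ has a positive maximum over $\bar K$, at some $P\notin I$. The first two inequalities exclude $\bar u(P)>0$. Hence $w_t(P)<0$. Then $P$ is off the road and $|\nabla w_t(P)|<1$, against rule (a) for $\bar u$. This completes the proof of Theorem \ref{t1}.\qed

\subsection{The two species model}
In the second model of \cite{CR1}, the density $v$ in the field solves the same free boundary problem, and the road carries its own density $U$:
\[
-DU''+cU'+\mu U=v(x,0)\ \text{ on }\R,\qquad v_y(x,0)=\mu U-v(x,0)\ \text{ where }v(x,0)>0,
\]
with $U(-\infty)=1/\mu$ and $U(+\infty)=0$. (The coefficient of $U$ in the first equation is printed as $1/\mu$ in \cite{CR1}; the limits require $\mu$.) We consider solutions, nonincreasing in $x$, for which $v$ satisfies (i)--(iii), the closure of $\{v>0\}$ meets the road along a half line $(-\infty,x_0]$, and
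\begin{equation}\label{angle}
v(x,0)\sim\sqrt{1-\mu^2U(x_0)^2}\;(x_0-x)\qquad\text{as }x\uparrow x_0 .
\end{equation}
This is the class obtained in Theorems 1.1 and 1.2 of \cite{CR1}; relation \eqref{angle} is the trace of the blow-up limit found in the proof of the latter.

\begin{prop}\label{two}
In this class, $(c,U,v)$ is unique up to translations.
\end{prop}
\begin{proof}
Take two solutions with $c_1\le c_2$, and set $z=v_1-v_2$, $Y=\mu(U_1-U_2)$, $\Omega_i=\{v_i>0\}$. Then
\begin{equation}\label{Y}
-DY''+c_2Y'+\mu Y\le\mu z(\cdot,0),
\end{equation}
and $z_y=Y-z$ on the road, within $\Omega_1\cap\Omega_2$. Assume $\Omega_1\subset\Omega_2$. If $\max(\sup Y,\sup z)$ is positive, \eqref{Y} shows that it is attained by $z$. At such a point on the road we have $z_y\le0$, so the set of maxima of $z$ is open and compact, which is absurd. Thus $Y,z\le0$, and we may slide as in Step 1.

A contact off the road gives $z\equiv0$. Otherwise both solutions have the same $x_0$, and \eqref{angle} with $z\le0$ gives $Y(x_0)\ge0$. The strong maximum principle in \eqref{Y} yields $Y\equiv0$, and then $z(\cdot,0)\equiv0$. So $z_y(x,0)=0$ for $x<x_0$, and $z\equiv0$ by the Hopf lemma. In both cases it follows that $c_1=c_2$ and $U_1=U_2$.
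\end{proof}

\section{The leading edge}
Let $x_*=\min\varphi<0$, attained at some $y_*<0$. We compare $u$ with the plane fronts
\[
U(x)=k^{-1}\big(1-e^{k(x-x_0)}\big)^+,\qquad x_0\in\R .
\]
They solve the free boundary problem in the field, and $\cB U$ has the sign of $A-m$ for $x<x_0$. Since $u_y\to1$ at the origin, analyticity shows that $u$ is not independent of $y$ on any open subset of $\Omega$.

\begin{lm}\label{far}
If $A\le m$, then $k<1$. For $x$ near $-\infty$, we have $u>U$ if $k>1$, and $u<U$ if $k\le1$.
\end{lm}
\begin{proof}
If $A\le m$, Lemma \ref{mp} gives $u>1-e^{k(x-x_*)}$ for $x<x_*$. The Hopf lemma at $(x_*,y_*)$ yields $k<1$. The second statement is clear unless $k=1$, in which case $A>m$. Then, for $\gamma<1$ close to $1$, the function
\[
z=e^{\gamma x}\cosh\big(\sqrt{\gamma(1-\gamma)}\,(y+L)\big)
\]
satisfies $\cL z=0$ and $\cB z\le0$. Lemma \ref{mp} gives $u<1$, and then $1-u\ge\e z$ for $x\le x_*$, with some $\e>0$. As $1-U=e^{x-x_0}$, the result follows.
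\end{proof}

\begin{lm}\label{comp}
A bounded component of $\{u>U\}$ meets the road, and contains $(x_0,0)$ if $A>m$. A bounded component of $\{u<U\}$ can only exist if $A>m$, and it meets the road to the left of $x_0$.
\end{lm}
\begin{proof}
Let $(u_1,u_2)$ be $(u,U)$ or $(U,u)$, and let $G$ be a bounded component of $\{u_1>u_2\}$ in $\overline\Sigma$. Let $s\in(0,\infty)$ be the supremum of the $s'$ such that $u_1(\cdot+s'e_1)>u_2$ somewhere in $G$. Then $u_1(\cdot+se_1)\le u_2$ in $G$, with equality at a point $P\in\overline G$ such that $P+se_1\in\overline{\{u_1>0\}}$. Strict monotonicity gives $u_1(P)>u_2(P)$, so $P\in G$.

If $P$ were off the road, the strong maximum principle, or the Hopf lemma when $u_2(P)=0$, would make $u$ independent of $y$ on an open subset of $\Omega$. So $P$ is on the road. If $u_1=u$ and $A>m$, Lemma \ref{mp} excludes $U(P)>0$, so $P=(x_0,0)$. If $u_1=U$ and $A\le m$, the same lemma excludes $u(P)>0$. The case $u(P)=0$ is also impossible, because $h'$ vanishes there while $U(\cdot+s)$ has a corner. Finally, $\{u<U\}\subset\{x<x_0\}$.
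\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
To each $y\in(-L,0)$ with $\varphi(y)\ne x_0$ we attach a path. It comes from $x=+\infty$ at height $y$ until it enters $\{u\ne U\}$, where $u-U$ has the sign of $\varphi(y)-x_0$. It then stays in that component. If the component is bounded, the path ends at the point $(\xi(y),0)$ given by Lemma \ref{comp}. Otherwise it goes to $x=-\infty$, and we set $\xi(y)=-\infty$.

Two paths of opposite signs are disjoint, and by Lemma \ref{far} they do not both go to $-\infty$. By the Jordan curve theorem, the one that starts higher has the strictly larger $\xi$.

Suppose that $y_2<y_1$ and $\varphi(y_1)<x_0<\varphi(y_2)$. Then $\xi(y_2)<\xi(y_1)$, so $\xi(y_1)$ is finite. Lemma \ref{comp} gives $A>m$ and $\xi(y_1)<x_0$. So $\xi(y_2)\ne x_0$, which forces $\xi(y_2)=-\infty$, and hence $k>1$. Moreover, no $y_3<y_2$ satisfies $\varphi(y_3)<x_0$, since we would have $\xi(y_3)<\xi(y_2)$.

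As $x_0$ is arbitrary, $\varphi$ is nondecreasing if $k\le1$. In all cases, $\varphi(y_2)\le\max(\varphi(y_1),\varphi(y_3))$ whenever $y_3<y_2<y_1$, so $\varphi$ is monotone on each side of $y_*$. The monotonicity is strict because $\varphi$ is analytic and nonconstant. The last statement of the theorem is contained in Lemma \ref{far}.
\end{proof}

\section{The limit of large diffusion on the road}
Here $A\to+\infty$, and the constants only depend on $L$ and $m$. We set
\[
h_*=h(x_*),\qquad\eta=k\ell/A,\qquad s=x_*-x,\qquad g(y)=L|y|-y^2/2 .
\]
Note that $\cL(s+kg)=0$ and $g'(-L)=0$. The divergence theorem in $\Omega$ gives \eqref{mass} for the wave, with the last term replaced by the length of the part of $\Gamma$ to the left of $x$. Thus $\Gamma$ has length $k\ell$, we have $|h'|\le\eta$, and
\begin{equation}\label{mass3}
-Ah'-M'=k(\ell-mh-M)\qquad(x<x_*).
\end{equation}
Let $v$ be the bounded solution of $\cL v=0$ in $\Sigma'$ with boundary values $h$. The maximum principle gives $u\le v\le1$ and $-\eta\le v_x\le0$.

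\subsection{First estimates}
\begin{prop}\label{first}
We have $k\to+\infty$, $kh_*\le1$, $\eta\le Ck^{-2}$, and
\begin{gather}
k\ell-C\le\sqrt{2Ah_*}\le|x_*|\le k\ell,\label{hx}\\
|v(x_*,y)-h_*-k\eta g(y)|\le C\eta .\label{vv}
\end{gather}
\end{prop}
\begin{proof}
We start with an observation from \cite{CR1}. On the road, for $x<0$, the equations give $Au_{yy}+u_y=(A-m)ku_x\le0$, so $u_y$ has no positive maximum there. It is continuous on $\overline\Omega$, at most $1$ on $\overline\Gamma$, and zero at the bottom and at $-\infty$. Hence $u_y\le1$ and $Ah''\le1$. As $h\ge0$, this implies
\begin{equation}\label{semi}
Ah'^2\le2h\le x^2/A .
\end{equation}
Since $|x_*|$ is at most the length of $\Gamma$, the last two inequalities of \eqref{hx} follow.

For $s\ge0$ we have $h\ge h_*$, so $u\ge h_*(1-e^{-ks})$ by the maximum principle. Comparing the gradients at the leading edge gives $kh_*\le1$. Next, $h_*+\eta(s+kg+e^{-ks}/k)$ is a solution that lies above $h$ on the whole road. So it lies above $v$, and
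\begin{equation}\label{vup}
u\le v\le h_*+\eta/k+k\eta g(y)+\eta s^+ .
\end{equation}
If $k$ remained bounded along a sequence, then $\eta\to0$, $\eta/k\to0$ and $h_*\le k^2\ell^2/(2A)\to0$. So \eqref{vup} would contradict (N) at $(x_*,-L)$. Thus $k\to+\infty$.

On $[x_*-1,x_*]$, \eqref{semi} and $Ah''\le1$ give $A|h'|\le\sqrt{2Ah_*}+1$. In particular $h\to0$ there. Integrating \eqref{mass3}, we get
\[
k\int_{x_*-1}^{x_*}(\ell-mh-M)\,dx\le\sqrt{2Ah_*}+1+L .
\]
The integrand is at least $m/2$, and $h_*\le1/k$. So $k^3\le CA$, that is, $\eta\le Ck^{-2}$. Now \eqref{vup} gives $u\le C/k+\eta s^+$. The integrand is therefore $\ell+O(1/k)$, which completes \eqref{hx}.

The upper bound in \eqref{vv} is contained in \eqref{vup}. For the lower bound, integrate \eqref{mass3} again. For $s\ge0$,
\[
h(x_*-s)-h_*\ge\eta\int_0^s\Big(1-\frac Ck-\eta s'\Big)ds'-\frac LA\ge\eta s-C\eta\Big(1+\frac{s^2}{k^2}\Big).
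\]
The final estimate also holds for $s<0$, because $|h'|\le\eta$. For a small fixed $\beta>0$, the function $\omega=\cosh(\beta s/k)\cos\big(\pi(y+L)/(4L)\big)$ satisfies $\cL\omega\ge0$ and $C\omega\ge1+s^2/k^2$. Thus $h_*+\eta(s+kg)-C\eta\omega$ is a subsolution, lies below $h$ on the road, and tends to $-\infty$ as $|s|\to\infty$. So it lies below $v$.
\end{proof}

\subsection{The energy near the leading edge}
We introduce
\[
\delta=\Big(\frac L{\ell k}\Big)^{1/3},\qquad X=k(x-x_*),\qquad t=-\delta ky\in[0,T],\qquad T=\delta kL=\frac{L^2}{\ell\delta^2},
\]
and regard $H=kv$ and $\theta=k(v-u)$ as functions of $(X,t)$. Define $a\ge0$ and $\lambda$ by
\[
kh_*=1-2a\delta^2,\qquad\lambda=\frac{k^3\ell^2}{2A}=\Big(\frac k{k_0}\Big)^3 .
\]
Proposition \ref{first} becomes
\begin{gather}
\lambda=1-2a\delta^2+O(\delta^3),\label{lam}\\
H(0,t)=1+2\delta^2\Big(\lambda t\big(1-\tfrac t{2T}\big)-a\Big)+O(\delta^3),\qquad-C\delta^6\le H_X\le0 .\label{H}
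\end{gather}
Let $t_*=-\delta ky_*$. We will prove that $a\to\alpha$ and $t_*\to\alpha-\alpha'$.

Let $\|\cdot\|$ be the norm of $\mathcal X=L^2(\R,e^{-X}dX)$. Call $\vartheta$ \emph{admissible} if it is locally Lipschitz on $\R\times[0,T]$, vanishes for $t=0$, and $\vartheta,\nabla\vartheta\in L^2(0,T;\mathcal X)$. Set
\[
E(\vartheta)=\int_0^T\!\!\int_\R e^{-X}\Big(\vartheta_t^2+\delta^{-2}\big(\vartheta_X^2-\un_{\{\vartheta\ge H\}}\big)\Big)dX\,dt .
\]

\begin{lm}\label{E}
The function $\theta$ minimises $E$ among admissible functions, and $-\delta^{-2}T\le E(\theta)\le0$.
\end{lm}
\begin{proof}
Here $A$ is fixed. The function $\theta$ is bounded and Lipschitz. For $X<0$ it solves a linear equation and vanishes on the road, so the maximum principle and elliptic estimates give $\theta,\nabla\theta=O(e^X)$. Thus $\theta$ is admissible.

Since $\mathrm{div}(e^{-kx}\nabla v)=0$, a compactly supported change of $\vartheta$ changes $J(v-\vartheta/k)$ and $E(\vartheta)$ by the same amount, up to a positive factor. Lemma \ref{min} thus gives $E(\theta)\le E(\theta+\zeta(\vartheta-\theta))$ for every admissible $\vartheta$ and every cut-off $\zeta$ that vanishes near $t=0$ and for large $|X|$. The cut-off near $t=0$ can be removed because $\vartheta-\theta=O(t)$ locally, and the one at infinity by integrability.

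Taking $\vartheta=0$ gives $E(\theta)\le0$. The lower bound holds because $\{\theta\ge H\}=\{u=0\}\subset\{X\ge0\}$.
\end{proof}

For $w\ge0$, let $S(w)\in\mathcal X$ be the profile $X\mapsto\min(1,w^2e^X)$. The map $S$ is continuous, it is $C^1$ for $w>0$, and a direct computation gives
\begin{equation}\label{S}
\|S(w)\|=\sqrt2\,w,\qquad\|\partial_XS(w)\|=w,\qquad\|S'(w)\|=2 .
\end{equation}
Recall also that the operator $-\partial_{tt}+t$ on $(0,\infty)$, with a Dirichlet condition at $0$, has lowest eigenvalue $\alpha$. This eigenvalue is simple, with eigenfunction $\Ai(t-\alpha)$.

The next lemma uses the fact that translations multiply an exponentially weighted energy by a constant, as in the variational approach to front speeds \cite{Mu}.

\begin{lm}\label{up}
We have $\limsup a\le\alpha$. In particular, $\lambda\to1$.
\end{lm}
\begin{proof}
Suppose $a\ge a_1>\alpha$ along a sequence. Fix $w\in C_c^\infty(0,\infty)$, with $0\le w\le1$, such that
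\[
\Lambda:=\int_0^\infty\big(w'^2+(t-a_1)w^2\big)\,dt<0 .
\]
Let $B(t)=1+2\delta^2(t-a_1)+C_1\delta^3$. Since $k\delta^6=O(\delta^3)$, \eqref{lam} and \eqref{H} allow us to fix $C_1$ so that $B\ge H$ for $X\ge-k$ and $t\in\operatorname{supp}w$. The function
\[
\vartheta(X,t)=B(t)\,S(w(t))(X+k)
\]
is admissible, and $\vartheta\ge H$ wherever $w^2e^{X+k}\ge1$. By \eqref{S},
\[
e^{-k}E(\vartheta)\le\int\Big(\big(2B|w'|+\sqrt2B'w\big)^2+\frac{B^2-1}{\delta^2}w^2\Big)dt\longrightarrow4\Lambda .
\]
This contradicts Lemma \ref{E}, because $\delta^{-2}T=O(k^{4/3})$.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}
Set
\[
\Phi(t)=k(\varphi(y)-x_*)\ge0,\qquad W=e^{-\Phi/2}\le1,\qquad b(t)=H(\Phi(t),t),\qquad r=\theta-bS(W).
\]
For each $t$, the remainder $r$ vanishes at $X=\Phi$ and at $-\infty$. So $r_X$ is orthogonal to $\partial_XS(W)$ in $\mathcal X$. An integration by parts gives $\|r\|\le2\|r_X\|$. Hence
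\[
\|\theta_X\|^2\ge b^2W^2+\tfrac14\|r\|^2,\qquad\int_\R e^{-X}\un_{\{\theta\ge H\}}\,dX=W^2 .
\]
By \eqref{H}, we have $0\le b\le C$ and
\[
\frac{b^2-1}{\delta^2}\ge\frac{2(b-1)}{\delta^2}\ge4q(t)-C\delta^4\Phi,\qquad q(t):=\lambda t\Big(1-\frac t{2T}\Big)-a-C\delta .
\]
As $\Phi W\le1$ and $T=O(\delta^{-2})$, the inequality $E(\theta)\le0$ yields
\begin{equation}\label{key}
\int_0^T\Big(\|\theta_t\|^2+\frac{\|r\|^2}{4\delta^2}+4qW^2\Big)dt\le C\delta^2 .
\end{equation}
By Lemma \ref{up}, $q\ge t/3-C$. Since $W\le1$, we deduce
\begin{equation}\label{cpt}
\int_0^T\big(\|\theta_t\|^2+\delta^{-2}\|r\|^2+tW^2\big)\,dt\le C .
\end{equation}

In particular, $t\mapsto\|\theta(\cdot,t)\|$ vanishes at $0$ and has its derivative bounded in $L^2$. Along a subsequence, $a\to a_\infty\le\alpha$, and $\|\theta\|/\sqrt2$ converges locally uniformly to some $W_\infty\in H^1_{loc}([0,\infty))$ with $W_\infty(0)=0$. By \eqref{H}, $(b-1)W\to0$ locally uniformly. With \eqref{cpt}, this shows that $\theta-S(W)\to0$ in $L^2_{loc}([0,\infty);\mathcal X)$. By \eqref{S}, it follows that $W\to W_\infty$ and $\theta\to S(W_\infty)$ in $L^2_{loc}$. Moreover, $\|\partial_tS(W_\infty)\|=2|W_\infty'|$ almost everywhere. As $q\ge0$ outside a fixed interval, lower semicontinuity in \eqref{key} gives
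\begin{equation}\label{ray}
\int_0^\infty\big(W_\infty'^2+(t-a_\infty)W_\infty^2\big)\,dt\le0 .
\end{equation}

Let us check that $W_\infty\not\equiv0$. For $0\le X\le1$ we have $\theta(X,t_*)=H(X,t_*)\ge1-o(1)$, so $\|\theta(\cdot,t_*)\|^2\ge1/2$. By \eqref{cpt}, $\|\theta\|\ge1/2$ on an interval of fixed length that contains $t_*$. Since $\|\theta\|\le CW+\|r\|$, the integral of $W^2$ over this interval is bounded away from $0$. The bound on $\int tW^2$ then shows that $t_*$ is bounded, and so $W_\infty\not\equiv0$.

Because $a_\infty\le\alpha$, inequality \eqref{ray} forces $a_\infty=\alpha$, and $W_\infty$ is a positive multiple of $\Ai(t-\alpha)$. By Theorem \ref{t3}, $W$ increases on $[0,t_*]$ and decreases on $[t_*,T]$. So every limit point of $t_*$ is a maximum point of $W_\infty$, and equals $\alpha-\alpha'$.

These limits do not depend on the subsequence. From \eqref{lam} and the definition of $t_*$,
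\[
k=k_0\Big(1-\frac{2\alpha}3\delta^2+o(\delta^2)\Big),\qquad y_*\sim-\frac{\alpha-\alpha'}{\delta k}.
\]
Together with \eqref{hx}, this is Theorem \ref{t4}.\qed

\end{document}
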